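\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\title[Explicit quantization for tensor fields]{Explicit formula and existence criterion for the natural and projectively equivariant quantization on tensor fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\Po}{\mathsf{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
In \cite{Rad}, F. Radoux wrote the natural and projectively equivariant quantization in terms of a connection and of its Ricci tensor, for operators between densities and for a non-critical shift. We give such a formula for operators between any two irreducible bundles of weighted tensors. Its coefficients are quotients of products over the boxes of Young diagrams. The formula is valid whenever a quantization exists, even if the shift is critical, and we list all the pairs of bundles for which this happens. Over $\R^m$, the list completes the classification that C. Conley and D. Grantcharov obtained in \cite{CG} for operators whose arguments are densities.
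\end{abstract}
\maketitle

\section{Introduction}

To quantize is to choose, linearly in $S$, a differential operator with a prescribed principal symbol $S$. No such choice commutes with all diffeomorphisms. Over $\R^m$, however, P. Lecomte and V. Ovsienko \cite{LO} found one that commutes with the projective algebra $sl(m+1,\R)$. For operators from $\lambda$-densities to $\mu$-densities, existence and uniqueness were settled in \cite{Lec}, and the formula can be found in \cite{DO}. It has poles at certain critical values of the shift $\delta=\mu-\lambda$.

On a manifold, one asks instead for a quantization built naturally from a torsion-free connection and depending only on its projective class \cite{Leconj}. For densities, S. Bouarroudj treated the orders two and three \cite{Bou1,Bou2} and M. Bordemann proved existence at all orders \cite{Bord}. P. Mathonet and F. Radoux \cite{MR1} gave a formula on the Cartan bundle and showed that the problem is solvable exactly when the flat one is. F. Radoux \cite{Rad} then deduced a formula on the manifold itself, for non-critical $\delta$. This last theorem is the one we improve.

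Less is known for operators between tensor fields. After the case of operators from forms to functions \cite{BHMP}, existence for arbitrary bundles was proved in \cite{Han,MR2,CS}; see also the invariant pairings of \cite{Kro}. These works exclude weights defined by coincidences of Casimir eigenvalues, and they obtain the quantization from an eigenvector problem or from a splitting operator. Such conditions are not sharp \cite{CG}. In the flat case, J.-P. Michel \cite{Mic} proved that unique existence fails exactly when there is an invariant operator between symbols of different degrees. This criterion does not say whether it is existence or uniqueness that is lost. C. Conley and D. Grantcharov \cite{CG} answered that question over $\R^m$ for operators from densities to arbitrary tensor fields.

Here both bundles are arbitrary irreducible bundles of weighted tensors, and so are the manifold and the weights. Theorem \ref{main} gives the exact set of critical shifts, the complete list of critical situations in which a quantization still exists, and a single formula, of the same shape as that of \cite{Rad}, which covers all the cases of existence. For instance, when neither bundle is a line bundle, at most one critical pair $(\lambda,\mu)$ admits a quantization. It also follows that the operators from an irreducible bundle to itself can be quantized if and only if its sections are weighted differential forms. To our knowledge, the general formula is new, and so is the classification when neither bundle is a line bundle, even over $\R^m$. The remaining cases of the flat classification are due to \cite{Lec,CG}, up to taking adjoints. We prove them again and carry them over to manifolds.

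Section \ref{tools} fixes the notation and Section \ref{deform} recalls the deformation tensor. In Section \ref{devel} we extend the corrected derivatives and divergences of \cite{Rad} to all tensor fields. Section \ref{equa} reduces the problem to linear equations and solves them. Section \ref{crit} determines when the obstructions vanish. The theorem and its consequences are in Section \ref{result}.

\section{Fundamental tools}\label{tools}

Manifolds are smooth, of dimension $m\geq2$, and $\N=\{0,1,2,\ldots\}$. We write $(e_i)$ and $(\epsilon^i)$ for the canonical bases of $\R^m$ and $\R^{m*}$, or for a local frame and its dual. We set $E_{ij}=e_i\otimes\epsilon^j$. All actions of $gl(m,\R)$ are denoted by $\rho_*$. An equivariant map between representations and the bundle map it induces bear the same name.

\subsection{Young diagrams}
For a non-increasing $\tau\in\Z^m$, let $W_\tau$ be the irreducible rational representation of $GL(m,\R)$ with highest weight $\tau$. We put $|\tau|=\sum\tau_i$ and denote by $\un_i$ the $i$-th unit vector of $\Z^m$. If $\tau_m\geq0$, we view $\tau$ as a Young diagram.

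We write $\tau'\subset\tau$ if $\tau'_i\leq\tau_i$ for all $i$. The \emph{boxes} of $\tau/\tau'$ are then the pairs of integers $(i,j)$ with $\tau'_i<j\leq\tau_i$. The \emph{content} of $(i,j)$ is $j-i$. For $z\in\R$, we set
\[[z]_{\tau/\tau'}=\prod_{(i,j)\in\tau/\tau'}(z+j-i).\]
We use the following classical facts (see \cite{FH}).
\begin{itemize}
\item Pieri's rule: $S^k\R^m\otimes W_\tau$ is the sum, without multiplicities, of the $W_\nu$ with $|\nu|=|\tau|+k$ and $\nu_1\geq\tau_1\geq\nu_2\geq\cdots\geq\nu_m\geq\tau_m$. Dually, $S^k\R^{m*}\otimes W_\nu$ is the sum of the $W_\tau$ subject to the same conditions.
\item If two diagrams $\nu,\tau$ have $i$ and $j$ rows, the components of $W_\nu\otimes W_\tau$ correspond to diagrams with at most $\min(i+j,m)$ rows.
\item The Casimir element $C=\sum E_{ij}E_{ji}$ acts on an irreducible representation of highest weight $w\in\R^m$ by $\sum_iw_i(w_i+m+1-2i)$.
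\item Let $x=(x_{ij})$ be an $m\times m$ matrix of indeterminates, with $x_{ij}$ transforming like $e_i$. For $I\subset\{1,\ldots,m\}$, let $x_I$ be the minor on the rows $I$ and the first $|I|$ columns. If a diagram $\tau$ has columns of lengths $c_1,\ldots,c_d$, then $W_\tau$ is isomorphic to the span of the products $x_{I_1}\cdots x_{I_d}$ with $|I_j|=c_j$.
\end{itemize}

\subsection{Tensor fields}
Let $\Delta^\lambda$ be the representation $|\det|^{-\lambda}$, which defines the $\lambda$-densities. Our operators act between the bundles associated to the frame bundle by
\[V_1=W_a^*\otimes\Delta^\lambda\qquad\mbox{and}\qquad V_2=W_b\otimes\Delta^\mu .\]
Here $\lambda,\mu\in\R$, and $a$ and $b$ are diagrams with $p$ and $q$ rows, $0\leq p,q\leq m-1$. Either representation may also be multiplied by the character $\sgn\det$. This has no effect on what follows and we do not indicate it. Every irreducible bundle of weighted tensors can be written in each of these two forms. We set $\delta=\mu-\lambda$ and
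\begin{equation}\label{uv}
u=p-|a|-(m+1)\lambda,\qquad v=q-|b|-(m+1)(1-\mu).
\end{equation}
We also need the numbers
\begin{equation}\label{zk}
z_k=|a|+|b|+k+m-(m+1)\delta=p+q+k-1-(u+v).
\end{equation}

For a representation $V$, we identify $\Po^j(V)=S^j\R^{m*}\otimes V$ with the $V$-valued homogeneous polynomials of degree $j$ in $X\in\R^m$. The product of $F\in\Po^j(V)$ by $\xi\in\R^{m*}$ is written $\xi F$. The symmetrized covariant derivative of a field $F$ of type $\Po^j(V)$ is $\nabla_sF=\sum_i\epsilon^i\nabla_{e_i}F$.

\subsection{Differential operators and symbols}
The symbols of degree $k$ are the fields of type
\[\Sy^k=\mathrm{Hom}(\Po^k(V_1),V_2)=S^k\R^m\otimes W_a\otimes W_b\otimes\Delta^\delta .\]
We write $\langle S,F\rangle$ for the value of $S$ on $F$. The inner product $i(\xi):\Sy^k\to\Sy^{k-1}$ is defined by $\langle i(\xi)S,F\rangle=\langle S,\xi F\rangle$, and $\Div=\sum_ji(\epsilon^j)\nabla_{e_j}$. The total contraction is the equivariant map
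\[\tr:\Po^l(\Sy^k)\to\Sy^{k-l}:\ \xi_1\cdots\xi_l\,S\mapsto i(\xi_1)\cdots i(\xi_l)S.\]

By Pieri's rule, $\Sy^k$ is the direct sum of the spaces $\Sy^k_\nu=W_\nu\otimes W_b\otimes\Delta^\delta$, where $W_\nu\subset S^k\R^m\otimes W_a$. Let $\Sy^k_{\nu,\kappa}$ be the isotypic component of type $W_\kappa\otimes\Delta^\delta$ of $\Sy^k_\nu$. We denote by $\Pi_\nu$ and $\Pi_{\nu,\kappa}$ the equivariant projections onto these spaces. They do not depend on $\lambda$ and $\mu$.

\begin{defi}
Let $1\leq l\leq k$, $|\nu|=|a|+k$ and $|\nu'|=|\nu|-l$. The pair $(\nu,\kappa)$ is \emph{linked} to $(\nu',\kappa')$ if $\Pi_{\nu',\kappa'}\circ\tr$ does not vanish identically on $\Po^l(\Sy^k_{\nu,\kappa})$.
\end{defi}
By Pieri's rule, this implies $\nu'\subset\nu$ and $\kappa'\subset\kappa$.

\subsection{Projective equivalence of connections}
Set $A(X,\xi)=X\otimes\xi+\xi(X)\Id\in gl(m,\R)$. The projective class of a torsion-free connection $\nabla$ consists of the connections
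\[\nabla^\alpha_X=\nabla_X+\rho_*(A(X,\alpha)),\]
where $\alpha$ is a one-form. For an expression $E$ depending on $\nabla$, we put $\partial_\alpha E=\frac{d}{dt}E(\nabla^{t\alpha})|_{t=0}$. Since $(\nabla^{t\alpha})^{t'\alpha}=\nabla^{(t+t')\alpha}$, the expression depends only on the projective class as soon as $\partial_\alpha E=0$ for all $\nabla$ and $\alpha$.

\subsection{Problem setting}\label{setting}
A \emph{quantization} is a linear map $Q$ which sends each symbol $S$ of degree $k$, for every $k$, to an operator of order at most $k$ with principal symbol $S$. It is automatically bijective. A family $Q_M(\nabla,\cdot)$ of quantizations is \emph{natural} if it commutes with the pull-back of all its arguments by local diffeomorphisms. It is \emph{projectively equivariant} if it depends only on the projective class of $\nabla$.

By a \emph{flat quantization} we mean a quantization over $\R^m$ which is local in $S$ and commutes with the Lie derivatives along $sl(m+1,\R)$. This algebra is spanned by the constant fields, the linear fields and the fields $Z_\xi(x)=\xi(x)x$. By Peetre's theorem, locality means that the coefficients of $Q(S)$ are locally given by differential operators in $S$. A natural and projectively equivariant quantization, evaluated on the canonical connection of $\R^m$, is a flat quantization. Indeed, it commutes with restriction to open sets, and the flows of the above fields preserve the projective class.

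Taking formal adjoints commutes with Lie derivatives. If $Q$ is a flat quantization for $(V_1,V_2)$, then $S\mapsto(-1)^kQ(S)^*$ is therefore one for $(V_2^*\otimes\Delta^1,V_1^*\otimes\Delta^1)$. This well-known \emph{conjugation} is a bijection between the two sets of flat quantizations. It replaces $(a,\lambda,b,\mu)$ by $(b,1-\mu,a,1-\lambda)$, so it exchanges $(a,p,u)$ and $(b,q,v)$.

\section{The deformation tensor}\label{deform}

Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Ric(Y,Z)=\sum_i\epsilon^i(R(e_i,Y)Z)$. The deformation tensor (compare \cite{CSS1,Rad}) is
\[\Gamma(Y,Z)=\frac{m\,\Ric(Y,Z)+\Ric(Z,Y)}{m^2-1}.\]
We write $\Gamma_Y=\Gamma(Y,\cdot)$. The symmetric part of $\Gamma$ is the tensor $r$ of \cite{Rad}, once the sign conventions for the Ricci tensor are matched. For general tensor fields the skew part is needed too. We only use the following standard property.

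\begin{lem}\label{varG}
One has $\partial_\alpha\Gamma_Y=-\nabla_Y\alpha$.
\end{lem}
\begin{proof}
We have $\partial_\alpha R(X,Y)=A(Y,\nabla_X\alpha)-A(X,\nabla_Y\alpha)$. Taking the trace gives $\partial_\alpha\Ric(Y,Z)=(\nabla_Z\alpha)(Y)-m(\nabla_Y\alpha)(Z)$, and the result follows.
\end{proof}

\section{Corrected derivatives and divergences}\label{devel}

Let $V$ be a representation. For $X\in\R^m$ and $\xi\in\R^{m*}$, consider the endomorphisms
\[\beta_j(\xi)=\rho_*(A(X,\xi))-j\,\xi(X)\]
of $V$. Define $B(\xi):\Po^j(V)\to\Po^{j+1}(V)$ by $(B(\xi)F)(X)=\beta_j(\xi)F(X)$. On polynomial fields over $\R^m$, the Lie derivative along $Z_\xi$ is $-B(\xi)$.

From $[A(X,\eta),A(X,\xi)]=\eta(X)A(X,\xi)-\xi(X)A(X,\eta)$ we get
\begin{equation}\label{comm}
\beta_{j+1}(\eta)\beta_j(\xi)=\beta_{j+1}(\xi)\beta_j(\eta).
\end{equation}
In particular, the operators $B(\xi)$ commute.

\begin{defi}
Let $T$ be the map from fields of type $\Po^j(V)$ to fields of type $\Po^{j+2}(V)$ given by
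\begin{equation}\label{T1}
(TF)(X)=(j+1)\Big(\rho_*\big(X\otimes\Gamma_X+\Gamma(X,X)\Id\big)-j\,\Gamma(X,X)\Big)F(X).
\end{equation}
We write $T_1$ for $T$ when $V=V_1$. On fields of type $V$, we set
\[D_l=\pi_l\Big(\sum_{j=0}^l(\nabla_s+T)^j\Big).\]
As in \cite{Rad}, $\pi_l$ keeps the words of total degree $l$, where $\nabla_s$ has degree $1$ and $T$ has degree $2$.
\end{defi}

Sorting the words by their leftmost letter, we obtain $D_0=\Id$ and
\begin{equation}\label{rec}
D_{j+1}=\nabla_sD_j+j\,\beta_{j-1}(\Gamma_X)D_{j-1}.
\end{equation}
Related recursions for curvature corrections appear in \cite{CSS3,CDS}. The next statement is the analogue on $M$ of a property of the invariant differentiation used in \cite{MR2}. We prove it directly, so that no Cartan connection is needed.

\begin{prop}\label{varD}
For every $V$ and every $j\geq1$, one has $\partial_\alpha D_j=j\,B(\alpha)D_{j-1}$.
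\end{prop}
\begin{proof}
Since $A(X,\alpha)X=2\alpha(X)X$, we have $\partial_\alpha\nabla_s=\beta_{2j}(\alpha)$ on fields of type $\Po^j(V)$. This settles the case $j=1$. The Leibniz rule gives
\[\nabla_s\circ\beta_i(\alpha)=\beta_i(\nabla_X\alpha)+\beta_i(\alpha)\nabla_s.\]
Assume the result up to the order $j$. By (\ref{rec}) and Lemma \ref{varG},
\begin{align*}
\partial_\alpha D_{j+1}={}&\beta_{2j}(\alpha)D_j+j\,\nabla_s\circ\beta_{j-1}(\alpha)D_{j-1}-j\,\beta_{j-1}(\nabla_X\alpha)D_{j-1}\\
&+j(j-1)\beta_{j-1}(\Gamma_X)\beta_{j-2}(\alpha)D_{j-2}.
\end{align*}
By the Leibniz rule and (\ref{comm}), this equals
\[\beta_{2j}(\alpha)D_j+j\,\beta_{j-1}(\alpha)\big(\nabla_sD_{j-1}+(j-1)\beta_{j-2}(\Gamma_X)D_{j-2}\big).\]
The last factor is $D_j$, and $\beta_{2j}+j\beta_{j-1}=(j+1)\beta_j$.
\end{proof}

Suppose that $\Id\in gl(m,\R)$ acts on $V$ by a scalar $d$. The action on $\Po^j(V)$ is $(\rho_*(E)F)(X)=\rho_*(E)(F(X))-F'(X)(EX)$, where $F'$ is the differential of $F$. Euler's identity then yields
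\begin{equation}\label{Balt}
B(\xi)F=d\,\xi F+\sum_t\epsilon^t\,\rho_*(e_t\otimes\xi)F.
\end{equation}
For $V=\Sy^k$, the scalar is $d_k=|a|+|b|+k-m\delta$.

\begin{defi}
Fix $k$. On symbols of degree $k-j$, we set
\begin{equation}\label{T2}
T_2=(j+1)\sum_{s,t}i(\epsilon^s)\,i(\epsilon^t)\big(\rho_*(e_t\otimes\Gamma_{e_s})+d_k\,\Gamma(e_s,e_t)\big).
\end{equation}
On symbols of degree $k$, we set $\Div_l=\pi_l\big(\sum_{j=0}^l(\Div+T_2)^j\big)$, where $\Div$ has degree $1$ and $T_2$ has degree $2$.
\end{defi}

\begin{prop}\label{trD}
On symbols of degree $k$, one has $\tr\circ D_l=\Div_l$ for $l\leq k$.
\end{prop}
\begin{proof}
The map $\tr$ is equivariant and $\tr(\xi F)=i(\xi)\tr F$. Hence $\tr\circ\nabla_s=\Div\circ\tr$. On $\Po^j(\Sy^k)$ we have $T=(j+1)\sum_s\epsilon^sB(\Gamma_{e_s})$, so (\ref{Balt}) gives $\tr\circ T=T_2\circ\tr$.
\end{proof}

\section{The equivariance equations}\label{equa}

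We use, up to normalization, the map $\gamma$ of \cite{MR2}. It is the map $\gamma(\xi):\Sy^k\to\Sy^{k-1}$ defined by
\[\langle\gamma(\xi)S,F\rangle=-k\langle S,B(\xi)F\rangle,\qquad F\in\Po^{k-1}(V_1).\]
The $\gamma(\xi)$ commute because the $B(\xi)$ do. For each $k$, we look for equivariant maps $\Phi_l:\Po^l(\Sy^k)\to\Sy^{k-l}$ such that
\begin{equation}\label{sys}
\Phi_0=\Id,\qquad l\,\Phi_l\circ B(\xi)=\gamma(\xi)\circ\Phi_{l-1}\quad(1\leq l\leq k,\ \xi\in\R^{m*}).
\end{equation}
Equivariance under $gl(m,\R)$ and under $GL(m,\R)$ agree here, since both spaces are rational representations multiplied by the same character.

\begin{prop}\label{reduc}
If (\ref{sys}) holds for every $k$, then
\begin{equation}\label{QPhi}
Q_M(\nabla,S)f=\sum_{l=0}^k\langle\Phi_l(D_lS),D_{k-l}f\rangle
\end{equation}
is a natural and projectively equivariant quantization. Conversely, every flat quantization is given by (\ref{QPhi}) for the canonical connection and for a solution of (\ref{sys}).
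\end{prop}
\begin{proof}
The operator (\ref{QPhi}) is natural and has principal symbol $S$. By Proposition \ref{varD}, its variation is
\[\sum_{l=1}^k\big\langle\big(l\,\Phi_lB(\alpha)-\gamma(\alpha)\Phi_{l-1}\big)D_{l-1}S,\ D_{k-l}f\big\rangle=0.\]

Let now $Q$ be a flat quantization, and write $Q(S)f=\sum_l\langle S_l,\nabla_s^{k-l}f\rangle$. The differential operators $S\mapsto S_l$ commute with the constant and linear fields. Thus $S_l=\sum_j\Phi_{l,j}(\nabla_s^jS)$, where the maps $\Phi_{l,j}:\Po^j(\Sy^k)\to\Sy^{k-l}$ are constant and equivariant. The action of $\Id$ shows that only $\Phi_l=\Phi_{l,l}$ can be nonzero.

Take the polynomial fields $S\in\Po^{l-1}(\Sy^k)$ and $f\in\Po^{k-l}(V_1)$. As $Z_\xi$ vanishes to second order at the origin, the Lie derivative of $Q(S)f$ along $Z_\xi$ is zero there. By equivariance, so is $Q(B(\xi)S)f+Q(S)B(\xi)f$. This reads
\[l!\,(k-l)!\,\langle\Phi_lB(\xi)S,f\rangle+(l-1)!\,(k-l+1)!\,\langle\Phi_{l-1}S,B(\xi)f\rangle=0,\]
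which is (\ref{sys}).
\end{proof}

To solve (\ref{sys}), we introduce the equivariant maps
\begin{align*}
K_l&:\Po^l(\Sy^k)\to\Po^l(\Sy^k):\ \xi_1\cdots\xi_l\,S\mapsto B(\xi_1)\cdots B(\xi_l)S,\\
G_l&:\Po^l(\Sy^k)\to\Sy^{k-l}:\ \xi_1\cdots\xi_l\,S\mapsto\gamma(\xi_1)\cdots\gamma(\xi_l)S.
\end{align*}
The first one is essentially the Shapovalov form of a generalized Verma module. We compute both with a Casimir element, as is usual in this subject since \cite{DLO}.

\begin{lem}\label{eigen}
Let $V=W_\tau\otimes\Delta^\theta$ and $z=|\tau|+m-(m+1)\theta$. If $F$ lies in the component $W_\sigma\otimes\Delta^\theta$ of $\Po^j(V)$, then
\[B(\xi)F=\sum_i(z+\sigma_i-i)\,(\xi F)_{\sigma-\un_i},\]
where the subscript denotes the component of type $W_{\sigma-\un_i}\otimes\Delta^\theta$.
\end{lem}
\begin{proof}
The product $\R^{m*}\otimes\Po^j(V)\to\Po^{j+1}(V)$ is equivariant, and $C$ acts on $\R^{m*}$ by $m$. Therefore
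\[C(\xi F)=m\,\xi F+\xi\,CF-2\sum_t\epsilon^t\rho_*(e_t\otimes\xi)F.\]
With (\ref{Balt}) and $d=|\tau|-m\theta$, this gives
\[B(\xi)F=\big(d+\tfrac m2\big)\xi F+\tfrac12\big(\xi\,CF-C(\xi F)\big).\]
By Pieri's rule, $\xi F$ only has components of the types $\sigma-\un_i$. The eigenvalue of $C$ on the type $\sigma$ exceeds that on the type $\sigma-\un_i$ by $2(\sigma_i-\theta-i)+m$.
\end{proof}

\begin{prop}\label{KG}
On the isotypic component of type $\kappa'$ of $\Po^l(\Sy^k_{\nu,\kappa})$, one has
\[K_l=[z_k]_{\kappa/\kappa'}\,\Id,\qquad G_l=\frac{k!}{(k-l)!}\sum_{\nu'\subset\nu}[p-u]_{\nu/\nu'}\,\Pi_{\nu',\kappa'}\circ\tr.\]
Moreover, $B(\xi)$ maps $\ker K_{l-1}$ into $\ker K_l$.
\end{prop}
\begin{proof}
Apply Lemma \ref{eigen} to $W_\kappa\otimes\Delta^\delta$, for which $z=z_k$. The number $\sigma_i-i$ is the content of the box removed from $\sigma$. The first formula thus follows by induction from $K_l(\xi F)=B(\xi)K_{l-1}F$. The last assertion holds because $[z_k]_{\kappa/\sigma}$ is a factor of $[z_k]_{\kappa/(\sigma-\un_i)}$.

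Next, apply the lemma to $V_1$, for which $z=m-|a|-(m+1)\lambda=m-(p-u)$. The dual of $W_\nu$ has highest weight $\nu^*=(-\nu_m,\ldots,-\nu_1)$. The passage from $\sigma=(\nu-\un_j)^*$ to $\nu^*$ corresponds to $i=m+1-j$, and its factor is
\[z+(1-\nu_j)-(m+1-j)=-(p-u+\nu_j-j).\]
By transposition, we obtain on $\Sy^k_\nu$
\[\gamma(\xi)=k\sum_j(p-u+\nu_j-j)\,\Pi_{\nu-\un_j}\,i(\xi).\]
Compose $l$ such maps. The product of the factors along a chain from $\nu$ to $\nu'$ is $\frac{k!}{(k-l)!}[p-u]_{\nu/\nu'}$, whatever the chain. Summing over the chains removes the intermediate projections. Since $\tr$ preserves the type $\kappa'$, the second formula follows.
\end{proof}

\begin{defi}
A \emph{resonance} of degree $k$ is a pair $(\nu,\kappa)$, with $|\nu|=|a|+k$, together with a pair $(\nu',\kappa')$ to which it is linked, such that $[z_k]_{\kappa/\kappa'}=0$. It is \emph{removable} if $[p-u]_{\nu/\nu'}=0$.
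\end{defi}

For $\nu'\subset\nu$ and $\kappa'\subset\kappa$, with $|\nu|=|a|+k$ and $|\nu|-|\nu'|=|\kappa|-|\kappa'|=l$, we set
\begin{equation}\label{coef}
C^{\nu,\kappa}_{\nu',\kappa'}=\binom kl\,\frac{\big[\,|a|+(m+1)\lambda\,\big]_{\nu/\nu'}}{\big[\,|a|+|b|+k+m-(m+1)\delta\,\big]_{\kappa/\kappa'}}=\binom kl\frac{[p-u]_{\nu/\nu'}}{[z_k]_{\kappa/\kappa'}}.
\end{equation}
By convention, this number is $0$ when the denominator vanishes.

\begin{prop}\label{solve}
The system (\ref{sys}) has a solution if and only if all the resonances of degree $k$ are removable. In that case, a solution is given on $\Po^l(\Sy^k_{\nu,\kappa})$ by
\[\Phi_l=\sum_{\nu',\kappa'}C^{\nu,\kappa}_{\nu',\kappa'}\,\Pi_{\nu',\kappa'}\circ\tr.\]
If all the $K_l$, $l\leq k$, are invertible, the solution is unique.
\end{prop}
\begin{proof}
Iterating (\ref{sys}) gives $l!\,\Phi_lK_l=G_l$. This proves the statement on uniqueness. It also shows that $G_l$ must vanish on $\ker K_l$ for all $l\leq k$. By Proposition \ref{KG}, this condition says exactly that the resonances of degree $k$ are removable.

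Assume that it holds. Let $K_l^+$ be zero on $\ker K_l$ and inverse to $K_l$ on the other eigenspaces. Then $G_lK_l^+K_l=G_l$, and the map in the statement is $\Phi_l=G_lK_l^+/l!$. We have to check that
\[G_lK_l^+B(\xi)=\gamma(\xi)G_{l-1}K_{l-1}^+.\]
On $\ker K_{l-1}$, both sides vanish by Proposition \ref{KG}. On an element $K_{l-1}F$, the left side is $G_lK_l^+K_l(\xi F)=G_l(\xi F)$ and the right side is $\gamma(\xi)G_{l-1}F$. These are equal. As $K_{l-1}$ is diagonalizable, its kernel and its image span the whole space.
\end{proof}

Certain resonances produce invariant operators between symbols, and so destroy uniqueness (compare \cite{Mic,Rad2}).

\begin{lem}\label{nonuniq}
Suppose that there is a resonance with $\kappa'=\kappa-l\un_i$ and $z_k+\kappa'_i+1-i=0$. Then a flat quantization, if it exists, is not unique.
\end{lem}
\begin{proof}
Let $\Psi=\Pi_{\nu',\kappa'}\circ\tr\circ D_l\circ\Pi_{\nu,\kappa}$. It is nonzero over $\R^m$ because the pairs are linked. We have
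\[\partial_\alpha\Psi=l\,\Pi_{\nu',\kappa'}\circ\tr\circ B(\alpha)D_{l-1}\Pi_{\nu,\kappa}.\]
The types occurring in $\Po^{l-1}(\Sy^k_{\nu,\kappa})$ are contained in $\kappa$, so only the type $\kappa'+\un_i$ can contribute. Its factor in Lemma \ref{eigen} is zero. Hence $\Psi$ is natural and projectively invariant. Extend it by zero to the other degrees. If $Q$ is a flat quantization, then $Q+Q\circ\Psi$ is another one.
\end{proof}

\section{The critical values}\label{crit}

We set $L=\min(p+q+1,m)$ and $n_0=p+q+1-L$. Since $p,q<m$, we have $0\leq n_0\leq\min(p,q)$ and $L>\max(p,q)$.

\begin{defi}\label{defcrit}
The shift $\delta$ is \emph{critical} if $u+v\in n_0+\N$. Equivalently, $(m+1)\delta-|a|-|b|$ is an integer at least equal to $\max(m+1-p-q,\,2)$.
\end{defi}

\begin{prop}\label{noncrit}
If $\delta$ is not critical, there is no resonance and (\ref{sys}) has exactly one solution for each $k$.
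\end{prop}
\begin{proof}
A diagram $\nu$ occurring in $S^k\R^m\otimes W_a$ has at most $p+1$ rows. Hence a diagram $\kappa$ occurring in $\Sy^k$ has at most $L$ rows, and its boxes have contents $c\geq1-L$. If $z_k+c=0$ with $k\geq1$, then (\ref{zk}) shows that $u+v=p+q+c+k-1$ is an integer at least equal to $n_0$. This is excluded. So $[z_k]_{\kappa/\kappa'}\neq0$ whenever $\kappa'$ is a diagram, and there is no resonance.

A solution therefore exists by Proposition \ref{solve}. Any solution vanishes on the types $\kappa'$ that are not diagrams, since these do not occur in $\Sy^{k-l}$. On the other types it is determined by $l!\,\Phi_lK_l=G_l$.
\end{proof}

For the converse, we have to exhibit linked pairs. We do not need to find them all: thanks to conjugation, the two families below suffice.

\begin{lem}\label{last}
Let $F$ be a highest weight vector of $W_\nu\subset S^k\R^m\otimes W_a$, with $k\geq1$. Let $j$ be the largest index such that $\nu_j>a_j$. For $1\leq l\leq\nu_j-a_j$, the vector $i(\epsilon^j)^lF$ is a nonzero highest weight vector of weight $\nu-l\un_j$.
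\end{lem}
\begin{proof}
By induction, it suffices to treat $l=1$. Expand $F=\sum_Ie^I\otimes F_I$ on the monomials $e^I$ of degree $k$. If $F_I\neq0$, then $\nu-I$ is a weight of $W_a$, so that
\[I_1+\cdots+I_j\geq\sum_{i\leq j}(\nu_i-a_i)=k.\]
Hence $i(\epsilon^t)F=0$ for $t>j$. For $s<t$, the vector $\rho_*(E_{st})i(\epsilon^j)F$ is zero if $s\neq j$, and it is $-i(\epsilon^t)F=0$ if $s=j$.

It remains to see that $i(\epsilon^j)F\neq0$. We use a standard argument (compare \cite[Section 2]{CG}). As a map $W_a^*\to S^k\R^m$, the tensor $F$ commutes with the $E_{st}$, $s<t$. These generate $W_a^*$ from its lowest weight vector, so $F$ does not vanish on this vector. This means that $F_{\nu-a}\neq0$. The monomial $e^{\nu-a}$ contains $e_j$, and the result follows.
\end{proof}

\begin{lem}\label{key}
Assume $p\geq1$ and let $k\geq1$. Put $\nu'=a+(k-1)\un_1$ and $\nu=\nu'+\un_{p+1}$. There are diagrams $\kappa,\kappa'$ such that $(\nu,\kappa)$ is linked to $(\nu',\kappa')$ and $\kappa/\kappa'$ is the single box $(L,1)$.
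\end{lem}
\begin{proof}
Realize $W_\nu$ and $W_{\nu'}$ by minors of a matrix $x$, and $W_b$ by minors of a second matrix $y$. Only the first column of $\nu$ has length $p+1$, and $\nu'$ is obtained by shortening it. Expanding the corresponding minor along its last column, we see that
\[\epsilon^i\otimes F\mapsto\partial F/\partial x_{i,p+1}\]
is a nonzero equivariant map $\R^{m*}\otimes W_\nu\to W_{\nu'}$. By Pieri's rule, such a map is unique up to a factor. The map $\xi\otimes F\mapsto\Pi_{\nu'}i(\xi)F$ is nonzero by Lemma \ref{last}, so the two are proportional. It is then enough to find a highest weight vector of $W_\nu\otimes W_b$, of weight $\kappa$ with $\kappa_L=1$, whose derivative with respect to $x_{L,p+1}$ is a nonzero highest weight vector.

Let $I_0=\{1,\ldots,n_0\}$. For $N\in\{L-1,L\}$, set
\[\Theta_N=\sum_{I,J}\sgn(I,J)\;x_{I_0\cup I}\;y_{I_0\cup J}.\]
The sum runs over the partitions of $\{n_0+1,\ldots,N\}$ into two sets $I,J$ with $|J|=q-n_0$, and $\sgn(I,J)$ is the sign of the shuffle. It is not empty and its terms are linearly independent, so $\Theta_N\neq0$. The minors of $y$ have size $q$. Those of $x$ have size $p+1$ if $N=L$, and $p$ if $N=L-1$.

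Each $E_{i,i+1}$ annihilates $\Theta_N$. For $i\leq n_0$, this is because all the minors already contain the row $i$. For $n_0<i<N$, it is because $\sum\sgn(I,J)\,e_I\otimes e_J$, where $e_I$ is the exterior product of the $e_s$, $s\in I$, is invariant under $sl(N-n_0,\R)$. For $i\geq N$, the row $i+1$ does not occur. Moreover, only the terms with $L\in I$ depend on $x_{L,p+1}$, and we find
\[\partial\Theta_L/\partial x_{L,p+1}=(-1)^{q-n_0}\,\Theta_{L-1}.\]

Let $H$ be the product of the minors $x_{\{1,\ldots,c\}}$ and $y_{\{1,\ldots,c'\}}$, where $c$ and $c'$ run over the lengths of the columns of $\nu$ and of $b$ other than the first. It is annihilated by the $E_{i,i+1}$ and involves no variable of the row $L$. Thus $\Theta_LH\in W_\nu\otimes W_b$ is a highest weight vector whose weight $\kappa$ satisfies $\kappa_L=1$. Its derivative is the highest weight vector $\pm\Theta_{L-1}H$, of weight $\kappa'=\kappa-\un_L$.
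\end{proof}

For a diagram $\tau$, we denote by $h(\tau)$ the number of its rows of length exactly one.

\begin{defi}\label{defexc}
The pair $(V_1,V_2)$ is \emph{exceptional} if $\delta$ is critical, if the numbers $u$ and $v$ of (\ref{uv}) belong to $\N$, and if one of the following holds:
\begin{itemize}
\item[(i)] $p\geq1$, $q\geq1$ and $u=v=0$;
\item[(ii)] $p\geq1$, $q=0$, $u=0$ and $v\leq\max(1,h(a))$;
\item[(iii)] $p=0$, $q\geq1$, $v=0$ and $u\leq\max(1,h(b))$;
\item[(iv)] $p=q=0$ and $|u-v|\leq1$.
\end{itemize}
\end{defi}
When $u=v=0$, the shift is critical exactly when $p+q<m$.

\begin{prop}\label{class}
Let $\delta$ be critical. A flat quantization exists if and only if $(V_1,V_2)$ is exceptional, and it is then not unique.
\end{prop}
\begin{proof}
By Propositions \ref{reduc} and \ref{solve}, a flat quantization exists if and only if every resonance is removable. Put $n=u+v$. A box of content $c$ gives a zero factor in $[z_k]_{\kappa/\kappa'}$ when
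\begin{equation}\label{res}
n=p+q+c+k-1,
\end{equation}
and a zero factor in $[p-u]_{\nu/\nu'}$ when $u=p+c$.

Suppose first that $p\geq1$, and apply Lemma \ref{key} with $k=n-n_0+1$. The box $(L,1)$ satisfies (\ref{res}), so we obtain a resonance, to which Lemma \ref{nonuniq} applies. The only box of $\nu/\nu'$ is $(p+1,1)$, of content $-p$. Hence existence forces $u=0$, and uniqueness fails. By conjugation, if $q\geq1$, existence forces $v=0$, and uniqueness fails. We now go through the four cases.

\medskip
(i) Let $p,q\geq1$. We have just seen that $u=v=0$ is necessary. Assume that it holds, and consider a resonance. Every box of $\kappa$ has content $c\geq-p-q$. Thus (\ref{res}) forces $k=1$ and $c=-p-q$. Then $\kappa$ has $p+q+1$ rows, so $\nu$ has $p+1$ rows. As $k=1$, the only box of $\nu/\nu'$ is $(p+1,1)$, and the resonance is removable.

\medskip
(ii) Let $p\geq1$ and $q=0$. We may assume $u=0$, so that $v=n\in\N$. Here $\kappa=\nu$ and $\kappa'=\nu'$. A resonance is removable if and only if $\nu/\nu'$ contains $(p+1,1)$, the only possible box of content $-p$. Write $h=h(a)$.

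A resonance that is not removable provides a box of $\nu/a$, different from $(p+1,1)$, whose content satisfies $v=p+c+k-1$. If $h\geq1$, Pieri's rule places this box in a row of index at most $p-h+1$ and in a column of index at least $2$. Hence $v\geq h+1$. If $h=0$, either the box lies in one of the first $p$ rows and $p+c\geq3$, or it lies in the row $p+1$, and then $p+c\geq1$ and $k\geq2$. Hence $v\geq2$. So all resonances are removable when $v\leq\max(1,h)$.

Suppose now that $v>\max(1,h)$. In each of the following cases, Lemma \ref{last} shows that $(\nu,\nu)$ is linked to $(\nu',\nu')$.
\begin{itemize}
\item If $h=0$, take $k=v$, $\nu'=a+(k-2)\un_1+\un_{p+1}$ and $\nu=\nu'+\un_{p+1}$. The box removed has content $1-p$.
\item If $1\leq h<p$, take $k=v-h$, $\nu'=a+(k-1)\un_1$ and $\nu=\nu'+\un_{p-h+1}$. The box removed has content $1-p+h$.
\item If $h=p$, write $v-p=2k-l$ with $l\in\{1,2\}$ and $k\geq l$. Take $\nu=a+k\un_1$ and $\nu'=\nu-l\un_1$. The leftmost box removed has content $k-l+1$.
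\end{itemize}
Each time, (\ref{res}) holds and $(p+1,1)$ is not in $\nu/\nu'$. We thus have a resonance that is not removable.

\medskip
(iii) This case is conjugate to (ii).

\medskip
(iv) Let $p=q=0$. Then $\nu=\kappa=k\un_1$ and $\nu'=\kappa'=(k-l)\un_1$. These pairs are always linked, and the contents of $\nu/\nu'$ are $k-l,\ldots,k-1$. If (\ref{res}) holds, then $n$ is the sum of two of these consecutive integers, namely $c$ and $k-1$. So $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ are among the contents of every resonance. Conversely, there is a resonance with no other contents: take $k=\lceil n/2\rceil+1$ and $k-l=\lfloor n/2\rfloor$. Lemma \ref{nonuniq} applies to it. Hence all resonances are removable if and only if $u\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, which is the stated condition.
\end{proof}

\section{The main result}\label{result}

\begin{thm}\label{main}
Let $m\geq2$, $V_1=W_a^*\otimes\Delta^\lambda$ and $V_2=W_b\otimes\Delta^\mu$. The following assertions are equivalent:
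\begin{enumerate}
\item there is a natural and projectively equivariant quantization;
\item there is a flat quantization;
\item the shift is not critical (Definition \ref{defcrit}), or the pair $(V_1,V_2)$ is exceptional (Definition \ref{defexc}).
\end{enumerate}
When they hold, a natural and projectively equivariant quantization is given on symbols of degree $k$ by
\begin{multline}\label{formula}
Q_M(\nabla,S)f=\sum_{l=0}^k\ \sum_{\nu,\kappa,\nu',\kappa'}C^{\nu,\kappa}_{\nu',\kappa'}\,\Big\langle\Pi_{\nu',\kappa'}\,\pi_l\Big(\sum_{j=0}^l(\Div+T_2)^j\Big)\Pi_{\nu,\kappa}S,\\
\pi_{k-l}\Big(\sum_{j=0}^{k-l}(\nabla_s+T_1)^j\Big)f\Big\rangle.
\end{multline}
Here $(\nu,\kappa)$ and $(\nu',\kappa')$ label the components of $\Sy^k$ and $\Sy^{k-l}$, with $\nu'\subset\nu$ and $\kappa'\subset\kappa$. The maps $T_1$, $T_2$ and the coefficients are given by (\ref{T1}), (\ref{T2}) and (\ref{coef}). Under the same assumption, the flat quantization is unique if and only if $\delta$ is not critical.
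\end{thm}
\begin{proof}
We saw in Section \ref{setting} that (1) implies (2). Proposition \ref{reduc} gives the converse. Together with Propositions \ref{noncrit} and \ref{class}, it also gives the equivalence with (3) and the statement on uniqueness. To obtain (\ref{formula}), insert the solution of Proposition \ref{solve} in (\ref{QPhi}) and apply Proposition \ref{trD}.
\end{proof}

Uniqueness is only asserted over $\R^m$, since on curved manifolds it already fails for densities \cite{Rad2}. If (3) does not hold, formula (\ref{formula}) remains valid in every degree $k$ whose symbols can be quantized at all, because the proofs of Propositions \ref{reduc} and \ref{solve} treat each degree separately.

\begin{cor}
The operators from an irreducible bundle of weighted tensors to itself admit a natural and projectively equivariant quantization if and only if it is a bundle of weighted differential forms (of any degree, zero included).
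\end{cor}
\begin{proof}
If $V_1=V_2$, then $b_i=a_1-a_{m+1-i}$ and $\delta=a_1$. Hence $(m+1)\delta-|a|-|b|=a_1$. If $a_1\leq1$, which is the case of weighted forms, the shift is not critical. If $a_1\geq2$, then $p,q\geq1$ and $p+q\geq m$. The shift is then critical and $u+v\geq n_0\geq1$, so the pair is not exceptional.
\end{proof}

\begin{cor}
For all $0\leq i,j\leq m$, the operators from $i$-forms to $j$-forms admit a natural and projectively equivariant quantization. The flat quantization is unique if and only if $j\leq i$.
\end{cor}
\begin{proof}
If $i<m$, then $a$ is a column of length $p=i$, $\lambda=0$ and $u=0$. If $j>0$, then $b$ is a column of length $q=m-j$, $\mu=1$ and $v=0$. For $i=m$ we have $u=-m-1$, and for $j=0$ we have $v=-m-1$. So $\delta$ is critical if and only if $u=v=0$ and $p+q<m$, that is, $i<j$. The pair is then exceptional.
\end{proof}

Let us check that (\ref{formula}) contains the formula of \cite{Rad}. If $a$ and $b$ are empty, each $\Sy^k$ is irreducible and the projections disappear. The coefficient (\ref{coef}) becomes
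\[\binom kl\prod_{j=1}^l\frac{(m+1)\lambda+k-j}{m+2k-j-(m+1)\delta},\]
which is the number $C_{k,l}$ of \cite{Rad}. Let $r$ be the symmetric part of $\Gamma$. On $\Po^j(\Delta^\lambda)$, the map $T_1$ is the product by $(j+1)(-\lambda(m+1)-j)\,r$. On symbols of degree $k-j$, we find $T_2=(j+1)(m+2k-1-j-(m+1)\delta)\,i(r)$. These are the operators of \cite{Rad}.

As a first tensorial example, consider operators from one-forms of weight $\lambda$ to $\mu$-densities. A symbol of degree one is a weighted tensor $S^{ij}$, with symmetric part $S^{(ij)}$ and skew part $S^{[ij]}$. With summation over repeated indices, the formula reads
\[S^{ij}\nabla_if_j+\frac{(m+1)\lambda+2}{m+3-(m+1)\delta}\,\big(\nabla_iS^{(ij)}\big)f_j+\frac{\lambda}{1-\delta}\,\big(\nabla_iS^{[ij]}\big)f_j.\]
At the critical value $\delta=1$, a quantization exists only for $\lambda=0$, and the last term is then omitted.

\end{document}
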